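\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\MM}{\overline{M}}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\car}{\operatorname{char}}
\newcommand{\NEb}{\overline{\mathrm{NE}}}
\newcommand{\git}{/\!\!/}

\title[The first contractions and flips of $\MM_{g,n}$]{A short construction of the first contractions and flips of the moduli space of pointed curves}
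\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Codogni, Tasin and Viviani showed that the contractions of the elliptic bridge faces of the moduli space of pseudostable curves, and their flips, are moduli spaces of curves with nodes, cusps and tacnodes. We give a short proof. The moduli space is built as a contraction of the pseudostable locus, and Hartogs' theorem takes care of the tacnodal curves. We also correct the flip criterion for two-pointed curves of genus three.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is concerned with the following

\smallskip
\textbf{Question:} Suppose that a moduli stack has a proper open substack whose complement has codimension at least two. Can its good moduli space be built from the proper substack?
\smallskip

We show that it can for the stacks which Codogni, Tasin and Viviani \cite{CTV} attach to the first steps of the minimal model program of $\MM_{g,n}$. This leads to a short proof of their three main theorems.

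\subsection*{$T$-semistable and $T^+$-semistable curves}
Fix an algebraically closed field $k$ and a pair $(g,n)\neq(2,0)$ with $2g-2+n>0$. A \emph{curve} is a connected reduced projective $n$-pointed curve of genus $g$, with at worst nodes, cusps and tacnodes, whose log canonical bundle is ample. An \emph{elliptic tail} is an irreducible unmarked subcurve of genus one that meets the rest in a single node or tacnode.

An \emph{elliptic bridge} is a two-pointed curve of genus one that is either irreducible, or consists of two smooth rational components, each with one of the points, meeting in two nodes or a tacnode. A \emph{chain} in a curve $C$ is a sequence of elliptic bridges, each glued to the next in a \emph{linking} tacnode, whose two remaining points (the \emph{ends}) are nodes or marked points of $C$. The bridges have no other markings or attachments. The ends may be the same node.

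The set $T_{g,n}$ consists of a symbol $\irr$ and of the pairs $[\tau,I]=[g-\tau,I^c]\neq[0,\emptyset]$ with $0\le\tau\le g$ and $I\subseteq\{1,\dots,n\}$. A nonseparating node or tacnode has \emph{type} $\{\irr\}$. If it cuts off a curve of genus $\tau$ with markings $I$, a node has type $\{[\tau,I]\}$ and a tacnode has type $\{[\tau,I],[\tau+1,I]\}$. The $j$-th marked point has type $\{[0,\{j\}]\}$. The type of a chain is the union of the types of its ends and linking tacnodes.

Fix $T\subseteq T_{g,n}$. A \emph{$T$-chain} is a chain of type contained in $T$, and a \emph{$T$-bridge} is a $T$-chain of length one. The stacks of \cite{CTV} are the following.
\begin{itemize}
\item $\M_{g,n}^T$ parametrises \emph{$T$-semistable} curves: there is no elliptic tail, and every tacnode has type contained in $T$.
\item $\M_{g,n}^{\ps}$ parametrises \emph{pseudostable} curves: there is no elliptic tail and no tacnode.
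\item $\M_{g,n}^{T+}$ parametrises $T$-semistable curves without $T$-chains.
\end{itemize}
Take a pseudostable curve with a chain of length one whose complement is smooth, and let this bridge run through the singular pseudostable bridges. This gives an \emph{elliptic bridge curve} in the coarse space $\MM^{\ps}_{g,n}$, written $C(\irr)$ or $C([\tau,I],[\tau+1,I])$ according to the type. Let $F_T$ be the cone spanned by those of type contained in $T$.

\subsection*{Main results}
As in \cite{CTV}, we write $\car(k)\gg(g,n)$ if $\car(k)$ does not divide the number of components of the automorphism group of any curve in $\M^{T_{g',n'}}_{g',n'}$, for $g'\le g$ and $g'+n'\le g+n$.

\begin{main}[=Theorems \ref{T:open} and \ref{T:good}]\label{A}\
\begin{enumerate}
\item $\M^T_{g,n}$ is a smooth irreducible algebraic stack of finite type, and $\M^{\ps}_{g,n}$ and $\M^{T+}_{g,n}$ are open in it.
\item If $\car(k)\gg(g,n)$, the three stacks have proper normal irreducible good moduli spaces, and the inclusions induce proper morphisms
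\[
\begin{CD}
\M^{\ps}_{g,n}@>>>\M^T_{g,n}@<<<\M^{T+}_{g,n}\\
@VVV @VVV @VVV\\
\MM^{\ps}_{g,n}@>{f_T}>>\MM^T_{g,n}@<{f_T^+}<<\MM^{T+}_{g,n}.
\end{CD}
\]
These are birational unless $(g,n)=(1,2)$, where $\M^{T+}_{g,n}$ can be empty.
\end{enumerate}
\end{main}

\begin{main}[=Theorem \ref{T:proj}]\label{B}
If $\car(k)=0$, then $\MM^T_{g,n}$ is projective, $F_T$ is a face of $\NEb(\MM^{\ps}_{g,n})$, and $f_T$ is its contraction.
\end{main}

We speak of the \emph{exceptional case} when $(g,n)=(3,2)$ and $[i,\{1\}]\in T$ for $0\le i\le3$. In that case we put $B_i=C([i-1,\{1\}],[i,\{1\}])$.

\begin{main}[proved in Section \ref{S:flip}]\label{C}
Assume $\car(k)\gg(g,n)$ and $(g,n)\ne(1,2)$. Let $L$ be a $\Q$-line bundle on $\MM^{\ps}_{g,n}$, or equivalently on $\M^T_{g,n}$. Then $f_T^+$ is the $L$-flip of $f_T$ if and only if $L$ is $f_T$-antiample, its restriction to $\M^{T+}_{g,n}$ descends to $\MM^{T+}_{g,n}$, and, in the exceptional case, $L\cdot(B_1-B_2+B_3)<0$. Moreover:
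\begin{enumerate}
\item[(i)] $f_T^+$ is the $(K_{\M^{\ps}_{g,n}}+\psi)$-flip of $f_T$.
\item[(ii)] $f_T^+$ is the $K_{\MM^{\ps}_{g,n}}$-flip of $f_T$ if and only if $\MM^{T+}_{g,n}$ is $\Q$-Gorenstein. This holds exactly when $T$ contains no set $\{[0,\{j\}],[1,\{j\}],[2,\{j\}]\}$, or $(g,n)\in\{(2,2),(3,1)\}$, or we are in the exceptional case.
\item[(iii)] $\MM^{T+}_{g,n}$ is projective if $\car(k)=0$.
\end{enumerate}
\end{main}

These are the statements of \cite{CTV}, except for Theorem \ref{C} with $(g,n)=(3,2)$. There \cite{CTV} omits the inequality and asserts the $\Q$-Gorenstein property for all $T$. Remark \ref{R:32} gives counterexamples to both points.

\subsection*{Relation with earlier work}
The case $T=T_{g,n}$ is the first flip of the Hassett--Keel program. It is due to Hassett--Hyeon \cite{HH2} for $n=0$, and to Alper--Fedorchuk--Smyth--van der Wyck \cite{AFSW,AFS1,AFS2} in general. The proof in \cite{CTV} follows the second approach. It constructs good moduli spaces for the tacnodal locus and for the locus of chains, using finite covers and induction on the genus, and then applies an existence theorem of \cite{AFS1}. Gori \cite{Gor} later classified such stacks with projective good moduli spaces; see the account in \cite{GMP1}. Gori--Modin--Pernice \cite{GMP2} treat singularities up to $A_5$ by verifying the valuative criteria of \cite{AHH}, with inductions on the genus and on the singularities. The relation with $\Theta$-stability is studied in \cite{TV}. We use none of these results. The simplifications are as follows.

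\emph{Existence.} We glue local contractions of $\MM^{\ps}_{g,n}$. That the result is a good moduli space for $\M^T_{g,n}$ then follows from Hartogs' theorem (Proposition \ref{P:crit}). No induction, auxiliary moduli stack or valuative criterion is needed.

\emph{Projectivity.} The proof in \cite{CTV} rests on the nefness theorem of \cite{AFS2}, the invariant theory of bicanonical curves \cite{HH2}, and the cone theorem. We use one estimate for generically smooth families and the Nakai--Moishezon criterion.

\emph{The flip.} We compare characters of a torus. This replaces the description in \cite{CTV} of the closed points of $\M^{T+}_{g,n}$, the Picard group of $\MM^{T+}_{g,n}$ and the Mori cone of $f_T^+$.

Several ideas are borrowed. The degenerations of Section \ref{S:stacks} and the local picture of \S\ref{SS:charts} come from \cite{HH2,AFSW}, and from \cite{CTV} for general $T$; we reprove what we need. Gluing \'etale charts goes back to \cite{KM,AFS1}. Estimating degrees component by component is the method of \cite{Cor,GKM,AFS2}. The use of cyclic orders in genus zero is taken from \cite{Fed}, and the use of the Nakai--Moishezon criterion from \cite{Kol}.

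\section*{Notation and background}

For $g=0$ the three stacks equal $\M_{0,n}$, and for $(g,n)=(1,1)$ they are empty by convention. So we assume $g\ge1$ and $g+n\ge3$. We abbreviate the diagram of Theorem \ref{A} to
\[
\X^-\subseteq\X\supseteq\X^+,\qquad M\xrightarrow{\,f\,}Y\xleftarrow{f^+}Y^+ .
\]
A \emph{contraction} is a proper morphism $q\colon Z\to R$ with $q_*\cO_Z=\cO_R$. By the rigidity lemma, a morphism from $Z$ to a separated algebraic space that is constant on the closed fibres of $q$ factors uniquely through $q$. If $L$ is $f$-antiample, an \emph{$L$-flip} of $f$ is a small contraction from a normal space to $Y$ on which the birational transform of $L$ is $\Q$-Cartier and relatively ample.

Besides standard identities among tautological divisor classes \cite{ACG}, recalled where needed, we use the following results.
\begin{enumerate}
\item[(F1)] Curves form a smooth irreducible stack of finite type with affine diagonal. The miniversal deformation space of a curve is smooth over the product of those of its singularities.
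\item[(F2)] $\X^-$ is proper with finite inertia. Replacing elliptic tails by cusps defines a surjective morphism $\Upsilon\colon\M_{g,n}\to\X^-$, which we need only in characteristic zero \cite{HH1,FS,Smy}.
\item[(F3)] Let $x$ be a $k$-point, with linearly reductive stabiliser $G$, of a finite type stack with affine diagonal. Then the stack receives an affine \'etale morphism from some $[W/G]$, with $W$ affine, that sends a fixed point to $x$ and identifies the stabilisers \cite[Thm.~1.1]{AHR}.
\item[(F4)] (Luna's lemma \cite{Lun,AHR}.) Let $G$ be linearly reductive, and let $W\to W'$ be an equivariant map of affine schemes of finite type, \'etale at a fixed point $o$. Near the image of $o$, the map $W\git G\to W'\git G$ is \'etale and $W$ is the pull-back of $W'$.
\item[(F5)] Good moduli spaces are unique, can be recognised \'etale locally on the target, and inherit normality and irreducibility. A line bundle descends if and only if the stabilisers of closed points act trivially on its fibres \cite{Alp}. For $\Q$-line bundles it suffices to test one-parameter subgroups.
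\item[(F6)] Let $\car(k)=0$. On $\MM_{h,m}$ the class $\kappa=12\lambda-\delta+\psi$ is ample \cite{Cor}, and $\lambda$ and $\psi_i$ are nef. A generically smooth complete one-parameter family of stable curves of genus $h\ge2$ satisfies Moriwaki's inequality \cite[Thm.~D]{Mor}
\[
(8h+4)\lambda\ge h\delta_{\irr}+\sum_{1\le i\le h/2}4i(h-i)\delta_i .
\]
\end{enumerate}

\section{The stacks of $T$-semistable and $T^+$-semistable curves}\label{S:stacks}

In this section we prove the openness statements and describe the curves around which we shall take charts.

\subsection{Subcurves of genus one}
Here the characteristic is arbitrary. The \emph{special points} of a subcurve are its marked points and the points where it meets its complement. A \emph{line} is a smooth rational component.

\begin{lemma}\label{L:one}
In a curve without elliptic tails, let $A$ be a connected subcurve of genus one with at most two special points. Then it has exactly two. It consists of an elliptic bridge and possibly, for each special point that is a tacnode, a line through that tacnode joined to the bridge by a node.
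\end{lemma}

\begin{proof}
The curve $A$ is a core with trivial dualising sheaf, to which trees of lines are attached at nodes. The core is irreducible, a cycle of lines, or two tangent lines. By ampleness, every tree contains a special point of $A$, and every component of the core contains a special point of the core. So the core has at most two special points, and with only one it would be an elliptic tail. Hence it is an elliptic bridge, and each tree contains exactly one special point of $A$. By ampleness again, such a tree is a single line and the point is a tacnode.
\end{proof}

\begin{lemma}\label{L:limit}
Consider a family of curves over a discrete valuation ring.
\begin{enumerate}
\item[(i)] A tacnode specialises to a tacnode of the same type. A node that specialises to a node keeps its type.
\item[(ii)] If the geometric generic fibre has an elliptic tail, so has the special fibre.
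\item[(iii)] Suppose the fibres are $T$-semistable and the geometric generic fibre has a $T$-chain $E_1,\dots,E_l$. Then the ends specialise to nodes or marked points, and $E_i$ specialises to an elliptic bridge $E_i'$, possibly with a line inserted next to each linking tacnode. The special fibre contains a $T$-chain.
\end{enumerate}
\end{lemma}

\begin{proof}
We allow finite base changes.

(i) The $\delta$-invariant is upper semicontinuous, so a tacnode specialises to a tacnode. Blowing up a section of nodes once, or a section of tacnodes twice, normalises it in both fibres. The connected components of the resulting flat family have constant genera and markings.

(ii) Split the generic fibre into complementary subcurves, with closures $A$ and $B$. At a point of $A\cap B$ the family is formally a plane curve $F_AF_B=0$. The special fibre has multiplicity two there, so both factors define smooth branches, and $A\cap B$ is finite and flat over the base. Thus a connected subcurve specialises to a connected subcurve of the same genus. The special points of the limit are the limits of the special points, and intersection multiplicities add up. Now apply Lemma \ref{L:one} to the limit of a tail.

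(iii) Apply Lemma \ref{L:one} to the limit of each $E_i$. Its two special points stay distinct, which gives the first assertion. The type of the node on an inserted line is contained in that of the adjacent tacnode, hence in $T$. Let $b$ be minimal such that the right end of $E'_b$ is not a tacnode. Let $a\le b$ be maximal such that the left end of $E'_a$ is not a tacnode. Then $E'_a,\dots,E'_b$ is a $T$-chain.
\end{proof}

\begin{theorem}\label{T:open}
$\X$ is smooth, irreducible and of finite type, and $\X^-$ and $\X^+$ are open in $\X$.
\end{theorem}

\begin{proof}
The defining conditions are constructible, and stable under generisation by Lemma \ref{L:limit}. Conclude by (F1).
\end{proof}

\subsection{$T$-closed curves}
From now on $\car(k)\gg(g,n)$. This rules out characteristic $2$, and also characteristic $3$ if $g\ge2$: consider two lines meeting in two or three nodes. We assume $\car(k)\ne3$ for $g=1$ as well, and treat the remaining case in Remark \ref{R:three}.

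The pencil spanned by the two points of an elliptic bridge presents it as
\begin{equation}\label{E:quartic}
y^2=x^4+s_2x^2+s_3x+s_4,
\end{equation}
with the two points at infinity. The isomorphisms are $(x,y)\mapsto(tx,\pm t^2y)$, and the sign exchanges the points. So the stack of elliptic bridges is $[\A^3/\Gm]$ with weights $2,3,4$. The origin is the only bridge with a tacnode, and the others form the weighted projective stack $\cP=\cP(2,3,4)$. The family \eqref{E:quartic} is also the miniversal deformation of a tacnode. Hence $\X\setminus\X^-$ has codimension at least three.

An \emph{atom} is a $T$-bridge with a tacnode. A $T$-semistable curve is \emph{$T$-closed} if every tacnode lies on an atom and every $T$-bridge is an atom. Since $(g,n)\ne(2,0)$, the ends of a $T$-bridge are distinct, and distinct $T$-bridges have no common component.

\begin{lemma}\label{L:closed}\
\begin{enumerate}
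\item[(i)] Every $T$-semistable curve specialises isotrivially to a $T$-closed curve.
\item[(ii)] Let $C_0$ be $T$-closed with $r$ atoms, and let $G=\operatorname{Aut}(C_0)$. Its identity component is the torus $H=\Gm^r$ that scales the atoms. In particular $G$ is linearly reductive.
\item[(iii)] Let $S=(\A^3)^r$. Replacing the atoms of $C_0$ by the bridges \eqref{E:quartic} defines a morphism $\iota\colon[S/G]\to\X$ that is fully faithful on $k$-points.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In the constant family over $\A^1_t$, blow up each tacnode $y^2=x^4$ of the central fibre with weights $(1,2,1)$ on $(x,y,t)$. This replaces the tacnode by an atom of the same type. Contract the lines on which the log canonical bundle now has degree zero. An elliptic tail of the result would come from one of the original curve, so there is none. Finally, scale the coefficients of the other $T$-bridges to zero.

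(ii) As $\car(k)\neq2,3$, a vector field lifts to the normalisation and vanishes over the singular points. Outside the atoms the pointed normalisation is stable, because there are no elliptic tails and $(g,n)\neq(2,0)$. So $\operatorname{Lie}G=\operatorname{Lie}H$.

(iii) The $T$-bridges of each curve of the family are exactly the inserted ones. An isomorphism between two such curves therefore consists of an automorphism of the complement and of substitutions $(x,y)\mapsto(tx,\pm t^2y)$ between the bridges, compatible at the ends. These data are precisely an element of $G$ carrying one point of $S$ to the other.
\end{proof}

Let $S^-=(\A^3\setminus0)^r$. We call $\iota(S^-)$ the \emph{class} of $C_0$. The classes partition the set of pseudostable curves, since $C_0$ is recovered by replacing all $T$-bridges by atoms.

\subsection{Line bundles}
As $\X$ is smooth, $\X$, $\X^-$ and $M$ have the same $\Q$-line bundles. Put $\delta_{0,\{j\}}=-\psi_j$, so that $\delta-\psi=\sum_{\alpha\in T_{g,n}}\delta_\alpha$.

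Varying one bridge of a pseudostable curve gives a map $\cP\to\X^-$. The degree $d$ such that $L$ pulls back to $\cO(d)$ depends only on the type, because the complement of the bridge can be smoothed. We scale the class of the elliptic bridge curve $C$ of that type so that $L\cdot C=d$. On $\cP$, the Hodge bundle and both cotangent lines are generated by $dx/y$ and equal $\cO(1)$, and the discriminant has degree $12$. The gluing formulas thus give
\begin{equation}\label{E:deg}
\lambda\cdot C=1,\qquad \delta_{\irr}\cdot C=12-\nu_{\irr},\qquad \delta_\alpha\cdot C=-\nu_\alpha\quad(\alpha\neq\irr),
\end{equation}
where $\nu_\alpha$ is the number of ends of type $\{\alpha\}$. In particular $(\delta-\psi)\cdot C=10$.

\section{Construction of the good moduli spaces}

The goal of this section is the following form of Theorem \ref{A}(2).

\begin{theorem}\label{T:good}
The stack $\X$ has a proper normal irreducible good moduli space $\phi\colon\X\to Y$. The good moduli spaces of $\X^-$ and $\X^+$ are
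\[
M=\operatorname{Proj}_Y\bigoplus_{m\ge0}\phi_*\lambda^{m},\qquad Y^+=\operatorname{Proj}_Y\bigoplus_{m\ge0}\phi_*\lambda^{-m}.
\]
The closed fibres of $f$ are the classes. We have $\X^-\cap\X^+=\phi^{-1}(Y^0)$ for an open $Y^0\subseteq Y$, nonempty if $(g,n)\neq(1,2)$, over which $f$ and $f^+$ are isomorphisms.
\end{theorem}

\subsection{A criterion}
The next statement does not involve curves.

\begin{proposition}\label{P:crit}
Let $\X$ be a smooth stack of finite type. Let $\X^-$ be an open substack, proper with finite inertia, whose complement has codimension at least two. Let $e\colon\W\to\X$ be affine, \'etale and surjective, and let $\W\to V$ be a good moduli space with $V$ affine. Put $\W^-=e^{-1}(\X^-)$, and assume:
\begin{enumerate}
\item[(a)] $\W^-\to\X^-\times V$ is a closed immersion;
\item[(b)] any two of the sets $e(\W^-_v)$, for $v\in V(k)$, are equal or disjoint.
\end{enumerate}
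Then $\X$ has a proper good moduli space $Y$, with $V\to Y$ \'etale and $\W=\X\times_YV$. The map from the coarse space $M$ of $\X^-$ to $Y$ is a contraction, whose closed fibres are the sets in {\rm(b)}.
\end{proposition}

\begin{proof}
Let $U$ be the coarse space of $\W^-$. By (a), $e$ preserves stabilisers on $\W^-$. So $U\to M$ is \'etale and $\W^-=\X^-\times_MU$. Again by (a), $\pi\colon U\to V$ is proper and its fibres embed in $M$. Functions on $\W$ extend across codimension two, so $\pi$ is a contraction.

\emph{Step 1: contracting $M$.} View $Z=U\times_MU$ as an \'etale sheaf on $U$ through the first projection. Let $R\to V$ be the \'etale algebraic space representing $\pi_*Z$. By (b), the restriction of $Z$ to a reduced closed fibre $(U_v)_{\rm red}$ is a trivial cover. It has one sheet for each $v'$ such that $U_{v'}$ and $U_v$ have the same image in $M$. By proper base change \cite[XII, 5.1]{SGA4}, the stalk $R_v$ is the set of sections of $Z$ over the connected fibre $U_v$, that is, the set of these $v'$. So the \'etale map $U\times_VR\to Z$ is bijective on $k$-points, and hence an isomorphism.

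Thus $Z\to R$ is a contraction, whose closed fibres are the nonempty sets $U_v\times_MU_{v'}$. In particular $R$ is separated and of finite type. This description is symmetric, so by rigidity the second projection yields the same $R$. The map $R\to V\times V$ is unramified and injective on $k$-points, hence a monomorphism. The map $Z\times_UZ=Z\times_VR\to R\times_VR$ is also a contraction, so the groupoid structure of $Z\rightrightarrows U$ descends by rigidity. Therefore $R$ is an \'etale equivalence relation on $V$.

Put $Y=V/R$. Since $Z=U\times_VR$ for both projections, descent gives $M\to Y$ with $U=M\times_YV$. This is a contraction with the stated fibres, and $Y$ is proper because $M$ is.

\emph{Step 2: extending to $\X$.} The two maps $\W\times_{\X}\W\to Y$ agree on the preimage of $\X^-$, which is dense in this reduced stack. So they are equal, and $\W\to Y$ descends to $\X$. The map $h\colon\W\to\X\times_YV$ is affine because $e$ is. It restricts to an isomorphism $\W^-\to\X^-\times_YV$. Both stacks are smooth, and both complements have codimension at least two, so $h_*\cO=\cO$. Hence $h$ is an isomorphism, and $\X\to Y$ is a good moduli space by (F5).
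\end{proof}

\subsection{Local charts}\label{SS:charts}
Let $C_0$ be $T$-closed, with atoms $E_1,\dots,E_r$ and groups $H\subseteq G$ as in Lemma \ref{L:closed}. Take $e\colon\W=[W/G]\to\X$ and a fixed point $o\mapsto C_0$ as in (F3), and put $V=W\git G$. To \emph{shrink} is to replace $V$ by an affine neighbourhood of the image $v_0$ of $o$. An invariant constructible subset of $W$ containing no generisation of $o$ can be removed by shrinking. Indeed, its closure misses $o$, so the image of its closure is closed and misses $v_0$.

Choose an equivariant map from $W$ to its tangent space $T^1$ at $o$, inducing the identity on tangent spaces. By (F4), we may shrink so that $W=V\times_{T^1\git G}T^1$, with $V\to T^1\git G$ \'etale. The completion of $W$ at $o$ is the miniversal deformation space of $C_0$. So $T^1$ has coordinates with the following $H$-weights, where $\epsilon_1,\dots,\epsilon_r$ are the standard characters.
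\begin{itemize}
\item The coordinates $s_i=(s_{i,2},s_{i,3},s_{i,4})$ deform the tacnode of $E_i$. They have weights $2\epsilon_i,3\epsilon_i,4\epsilon_i$.
\item The coordinate $n_q$ smooths a node $q$ lying on an atom. It has weight $-\sum_{E_i\ni q}\epsilon_i$, because $1/x$ is a local parameter at each end of \eqref{E:quartic}.
\item The other coordinates deform the pointed complement of the atoms. They have weight $0$.
\end{itemize}
After shrinking, a given line bundle $L$ is defined on $\W$ by a character of $G$, since a generator at $o$ lifts to a semi-invariant section. Restricting $L$ along $\iota$ shows that this character is $\sum_i(L\cdot C_i)\epsilon_i$ on $H$, where $C_i$ is the elliptic bridge curve of the type of $E_i$.

Join two atoms by an edge for each node they share. The components of this graph are paths or cycles, which we call \emph{links}. An \emph{odd string} $\sigma$ is a path in the graph through an odd number of distinct atoms. Let $Z_\sigma\subseteq W$ be defined by $n_q=0$ for the outer ends $q$ of $\sigma$ that are nodes, and $s_i=0$ for the atoms in even position. Let $\rho_\sigma$ be the cocharacter with entries $1,-1,\dots,1$ along $\sigma$ and $0$ elsewhere. Write $W^\pm$ and $\W^\pm$ for the preimages of $\X^\pm$.

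\begin{proposition}\label{P:chart}
After shrinking, the following hold.
\begin{enumerate}
\item[(i)] $W^-=\{s_i\ne0\text{ for all }i\}$ and $W^+=W\setminus\bigcup_\sigma Z_\sigma$.
\item[(ii)] Closed orbits in $W$ parametrise $T$-closed curves.
\item[(iii)] $\W^-\to\X^-\times V$ is a closed immersion.
\item[(iv)] Every closed fibre of $\W^-\to V$ maps onto a class.
\end{enumerate}
\end{proposition}

\begin{proof}
The ideal of $Z_\sigma$ is generated by the eigenfunctions of negative $\rho_\sigma$-weight. That of $\{s_i=0\}$ is generated by the eigenfunctions of positive $\rho_{E_i}$-weight. So these loci do not depend on the choice of eigencoordinates. In the completion at $o$, we may therefore use eigencoordinates in which $s_i=0$ and $n_q=0$ say that the corresponding singularity persists. To prove (i), it suffices to consider points $p$ of this completion. Each is joined to $o$ by a discrete valuation ring.

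(i) The curve $C_p$ has a tacnode exactly when some $s_i(p)$ vanishes. At the generic point of $Z_\sigma$, only the outer ends and the even tacnodes of $\sigma$ persist, so $\sigma$ has become a $T$-chain. Hence $Z_\sigma$ misses the open set $W^+$.

Conversely, suppose $C_p$ has a $T$-chain, and apply Lemma \ref{L:limit}(iii). The limit of each linking tacnode lies on an atom, so lines are inserted on both of its sides. The limit bridges are then $T$-bridges of $C_0$, hence atoms. Thus the chain specialises to an odd string $\sigma$ whose outer ends and even tacnodes persist, and $p\in Z_\sigma$.

(ii) If $p$ has a closed orbit, then
\begin{equation}\label{E:closed}
s_i(p)=0\iff p\in Z_{E_i}\qquad\text{for all }i.
\end{equation}
Otherwise $\rho_{E_i}$ or its inverse would have a limit outside the $H$-orbit of $p$. Condition \eqref{E:closed} is constructible and invariant. So it suffices to show that it makes $C_p$ a $T$-closed curve for $p$ in the completion. A tacnode of $C_p$ specialises to that of some $E_i$. The ends of $E_i$ then persist, so the tacnode lies on an atom. A $T$-bridge of $C_p$ specialises to some $E_i$ with $p\in Z_{E_i}$. The tacnode of $E_i$ then persists, so the bridge is an atom.

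(iii) By (i), $W^-$ is the semistable locus for the character $\sum\epsilon_i$ of $\lambda$, and its stabilisers are finite. So $\W^-\to V$ is proper. On $W^-_{v_0}$ all nonconstant $H$-invariant monomials vanish. This forces all coordinates other than the $s_i$ to vanish, so $\W^-_{v_0}$ is irreducible of dimension $2r$.

The pull-back of $e$ along $\iota$ is affine and \'etale over $[S/G]$, with a $G$-fixed point above $0$. As $S\git G$ is a point, it has a section by (F4). So $\iota$ lifts to a map $[S/G]\to\W_{v_0}$. This map is injective on points, and $[S^-/G]$ is proper of dimension $2r$, so $[S^-/G]$ maps onto $\W^-_{v_0}$. Now $e$ is faithful and $\iota$ is fully faithful on $k$-points. Hence $\W^-_{v_0}\to\X^-$ is fully faithful on $k$-points, and its image is the class of $C_0$.

The map $\W^-\to\X^-\times V$ is representable, proper and unramified. We have just shown that it is a closed immersion over $v_0$. By Nakayama's lemma and the properness of $\X^-$, it is one over a neighbourhood of $v_0$.

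(iv) Let $p$ be the closed point of a closed fibre $\W_v$. All points of $\W_v$ specialise to $p$, and generisations lift along $e$. So the $k$-points of $e(\W^-_v)$ are exactly the pseudostable curves specialising to $C_p$. Taking $p=o$, we see that the pseudostable curves specialising to a $T$-closed curve form its class. By (ii), this applies to every such $C_p$.
\end{proof}

\begin{lemma}\label{L:ss}
If the numbers $a_i$ are positive and constant on each link, then $W^+$ is the semistable locus for the character $-\sum a_i\epsilon_i$.
\end{lemma}

\begin{proof}
A point is semistable if and only if the character lies in the cone spanned by the weights of its nonzero coordinates. So $p$ is unstable if and only if some $c\in\mathbb Z^r$ satisfies
\[
\sum a_ic_i>0,\qquad c_i\ge0\ \text{ if }s_i(p)\ne0,\qquad\sum_{E_i\ni q}c_i\le0\ \text{ if }n_q(p)\ne0 .
\]
On $Z_\sigma$ we can take $c=\rho_\sigma$. Conversely, given $c$, restrict it to a link on which $\sum c_i>0$. For some $t\ge1$, the set $I_+=\{i:c_i\ge t\}$ is larger than $I_-=\{i:c_i\le-t\}$. Every node with $n_q(p)\neq0$ on an atom of $I_+$ joins it to an atom of $I_-$. These nodes define a bipartite graph on $I_+\cup I_-$ with valences at most two. Some component has more vertices in $I_+$ than in $I_-$. It is an odd string $\sigma$ that starts and ends in $I_+$. Its outer nodes have $n_q(p)=0$ and its even atoms have $s_i(p)=0$, so $p\in Z_\sigma$.
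\end{proof}

\begin{proof}[Proof of Theorem \ref{T:good}]
By Lemma \ref{L:closed}(i), finitely many charts cover $\X$. By Proposition \ref{P:chart}, their disjoint union satisfies the hypotheses of Proposition \ref{P:crit}. This gives $Y$ and the fibres of $f$. Any further chart can be added to the cover, so every chart is pulled back from an \'etale map $V\to Y$.

By \eqref{E:deg}, Proposition \ref{P:chart}(i) and Lemma \ref{L:ss}, $\X^-$ and $\X^+$ are the semistable loci of $\lambda$ and $\lambda^{-1}$ relative to $\phi$. Geometric invariant theory on the charts gives their good moduli spaces, which are projective over $Y$. Normality and irreducibility follow from (F5).

At a point of $\W^-\cap\W^+$, some sections of $\lambda^m$ and $\lambda^{-m}$ do not vanish, for some $m>0$. Their product is a function on $V$ whose nonvanishing locus in $\W$ lies in $\W^-\cap\W^+$. So $\X^-\cap\X^+$ is the preimage of an open set $Y^0$, over which all three moduli spaces coincide. It contains the smooth curves if $(g,n)\ne(1,2)$.
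\end{proof}

Each closed fibre of $f$ is a finite image of some $\cP^r$. Hence the curves contracted by $f$ span $F_T$, and a $\Q$-line bundle is $f$-ample if and only if it is positive on $F_T\setminus0$.

\begin{remark}\label{R:three}
If $g=1$ and $\car(k)=3$, only Lemma \ref{L:closed}(ii) can fail, and only when $C_0$ has a cusp. Such a curve has no atoms. Its automorphism group scheme is a finite subgroup of $\Gm$, by \eqref{E:quartic} applied to the cuspidal component with two of its special points. So $\X^-\to M$ is still a good moduli space. As a chart at $C_0$, pull back an affine \'etale neighbourhood in $M$ that avoids curves with $T$-bridges. This chart is affine over $\X$ because $\X$ has affine diagonal. Nothing else changes, here or in Section \ref{S:flip}.
\end{remark}

\section{The moduli space of $T$-semistable curves as a contraction}

In this section $\car(k)=0$, and we exhibit an ample class on $Y$. Put
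\[
N=10\lambda-\delta+\psi,\qquad D=-\sum_{\alpha\notin T}\delta_\alpha+\begin{cases}12\lambda&\text{if }\irr\notin T,\\0&\text{if }\irr\in T.\end{cases}
\]
By \eqref{E:deg}, $N$ vanishes on every elliptic bridge curve, and $D$ counts the ends whose type is not in $T$. So $L=N+tD$ has trivial character on $H$ at every $T$-closed curve, and descends to $Y$.

\begin{theorem}\label{T:proj}
For small rational $t>0$, the class $L$ is ample on $Y$, and $\NEb(M)\cap L^\perp=F_T$.
\end{theorem}

We need one estimate.

\begin{lemma}\label{L:slope}
Let $P$ be a set of disjoint pairs in $\{1,\dots,m\}$, and let $\delta_P=\sum_{I\in P}\delta_{0,I}$ on $\MM_{h,m}$. Exclude $(h,m)=(0,3),(1,1),(1,2),(2,0)$, and also $(0,4)$ if $P\ne\emptyset$. Then there is $\varepsilon>0$ such that
\[
N_P:=10\lambda-\delta+\psi-\delta_{1,\emptyset}-\delta_P\ \ge\ \varepsilon\kappa
\]
on all complete irreducible curves meeting $M_{h,m}$.
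\end{lemma}

\begin{proof}
We identify classes with their degrees on such a curve. Sums over $I$ run over boundary divisors $\delta_{0,I}$. For $h\geq 2$, let $\omega_i$ be the pull-back of $\psi$ from $\MM_{h,1}$ by the $i$-th point. Call \emph{basic} the classes $\lambda$, the $\omega_i$ if $h\ge2$, and the boundary divisors not occurring in $\delta_P$. They are nonnegative. We first bound each of them by a constant times $N_P$.

\emph{Case $h\ge2$.} We have $\psi_i=\omega_i+\sum_{I\ni i}\delta_{0,I}$. With bars denoting pull-backs from $\MM_h$, this gives
\[
N_P\ge(10\lambda-\bar\delta-\bar\delta_1)+\sum\omega_i+\sum_{I\notin P}(|I|-1)\delta_{0,I}.
\]
By (F6), $\bar\delta+\bar\delta_1\le(8+4/h)\lambda$, which settles $h\ge3$. If $h=2$, the bracket is still nonnegative, and $m\ge1$. Apply the Hodge index theorem to $\omega-2\sigma_1$ on the minimal regular model, where $\omega$ is the relative dualising sheaf and $\sigma_i$ is the $i$-th section. It gives $8\omega_1\ge12\lambda-\bar\delta\ge2\lambda$, which bounds $\lambda$ and hence $\bar\delta$.

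\emph{Case $h=1$.} Here $m\ge3$, $\delta_{\irr}=12\lambda$ and $\psi_i=\lambda+\sum_{I\ni i}\delta_{0,I}$. So
\[
N_P=(m-2)(\lambda+\delta_{1,\emptyset})+\sum_{I\notin P,\ |I|<m}(|I|-1)\delta_{0,I}.
\]

\emph{Case $h=0$.} If $P=\emptyset$ then $N_P=\kappa$ and the lemma is clear, so let $m\ge5$. Recall that $\psi_i+\psi_j$ is the sum of the boundary divisors separating $i$ from $j$. Take a cyclic order of the points in which no pair of $P$ is adjacent, and sum this relation over adjacent points. We get $\psi=\sum c(I)\delta_{0,I}$, where $c(I)\ge1$ is the number of arcs forming $I$. As $c=2$ on $P$, we have $N_P=\sum(c(I)-1)\delta_{0,I}$, summed over the basic divisors.

It remains to find, for a given $I$, such an order with $c(I)\ge2$. Start from a cycle of four points lying alternately in and outside $I$. If $m=5$, include an unpaired point among them. At most $m-4$ edges of this cycle belong to $P$. Insert the other points one at a time, first into those edges, and never next to their partners.

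\emph{The divisors in $\delta_P$.} In the fibres of the family, contract the rational tails marked by a pair of $P$. On the resulting surface $\sigma_a\cdot\sigma_b=\delta_{0,\{a,b\}}$ for $\{a,b\}\in P$, and all other pairs of sections are disjoint. We have $\omega^2=12\lambda-(\delta-\delta_P)$. The number $\omega\cdot\sigma_i=-\sigma_i^2$ equals $\psi_i$, minus $\delta_{0,I}$ if $i\in I\in P$. Both are fixed linear combinations of basic classes. For $h\geq1$ this follows from the formulas for $\psi_i$ above. For $h=0$, use $\psi_i=\sum_{i\in I,\ j,l\notin I}\delta_{0,I}$ with no two of $i,j,l$ paired.

For $\{a,b\}\in P$, the Hodge index theorem gives $(\sigma_a+\sigma_b-2\sigma_c)^2\le0$ if there is a third point $c$, and $((h-1)(\sigma_a+\sigma_b)-\omega)^2\le0$ if $m=2$. Either inequality bounds $\delta_{0,\{a,b\}}$ by a constant times $N_P$. Finally, $\kappa$ is a linear combination of the nonnegative classes that we have bounded.
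\end{proof}

\begin{proof}[Proof of Theorem \ref{T:proj}]
The map $\Upsilon$ is an open immersion off $\Delta_{1,\emptyset}$. It contracts a pencil of elliptic tails, on which $(\lambda,\delta_{\irr},\delta_{1,\emptyset})=(1,12,-1)$. Hence $\Upsilon^*N=10\lambda-\delta+\psi-\delta_{1,\emptyset}$.

For a stable graph, compose the gluing map $\prod_v\MM_v\to\MM_{g,n}$ with $\Upsilon$. The classes $N,D,L$ pull back to sums of classes $N_v,D_v,L_v$ on the factors. Call a vertex $v$ \emph{idle} if $\MM_v$ is a point, or its component is an elliptic tail, or its component is a bridge that remains a $T$-bridge after applying $\Upsilon$. On the interior $\prod M_v$, the map to $Y$ does not depend on the idle factors.

We claim that, for small $t>0$, there is $\varepsilon>0$ such that $L_v\ge\varepsilon\kappa$ on curves meeting $M_v$, for all non-idle $v$. The classes $\lambda$ and $\delta-\psi$ are additive under gluing. A new node cuts off an elliptic tail exactly when it cuts off an unmarked component of genus one, or a rational component carrying only a loop. Therefore
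\[
N_v=N_P+\sum_c\psi_c ,
\]
where $P$ is the set of loops at $v$, and $c$ runs over the points glued to elliptic tails. If Lemma \ref{L:slope} applies, $N_v$ dominates a positive multiple of $\kappa$. Otherwise the component is an elliptic bridge: it has type $(1,2)$, or type $(0,4)$ with one loop. Then $N_P=0$, and $2\psi_c\ge\kappa$ for either end $c$. So $N_v\ge\kappa/2$ if an end is glued to an elliptic tail. If neither end is, then $N_v=0$ and $D_v=(D\cdot C)\psi_c\ge\kappa/2$, where $C$ is the corresponding bridge curve. Since $\kappa$ is ample, $|D_v|$ is always bounded by a multiple of $\kappa$. There are finitely many graphs, so the claim follows.

Let $Z\subseteq Y$ be an integral closed subspace of dimension $d\ge1$. For some graph, $Z$ is the image of a subvariety $Z'\subseteq\prod\MM_v$ that meets the interior. We may fix the idle coordinates and cut by hyperplanes, so that $Z'\to Z$ is generically finite. The sum $A$ of the classes $\kappa$ of the non-idle factors is ample on $Z'$. By the claim, $L-\varepsilon A$ is nonnegative on the curves of $Z'$ that meet the interior.

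Taking $d=1$ shows that $L$ is nef on $Y$. For any $d$, the class $L^iA^{d-1-i}$ on $Z'$ is then a limit of positive multiples of general complete intersection curves. Hence $L^{i+1}A^{d-1-i}\ge\varepsilon L^iA^{d-i}$, and so $L^d\ge\varepsilon^dA^d>0$. Thus $L$ has positive top self-intersection on every $Z$. It is ample by the Nakai--Moishezon criterion for proper algebraic spaces \cite[Thm.~3.11]{Kol}.

Finally, if $D'$ is positive on $F_T\setminus0$, it is $f$-ample, so $D'+mL$ is ample for $m\gg0$. Hence $D'$ is nonnegative on $\NEb(M)\cap L^\perp$. By duality this face is $F_T$, and $f$ is its contraction.
\end{proof}

\section{The moduli space of $T^+$-semistable curves as a flip}\label{S:flip}

In this section $\car(k)\gg(g,n)$ and $(g,n)\ne(1,2)$, and we prove Theorem \ref{C}. Let $L$ be a $\Q$-line bundle on $\X$. For an atom $E_i$ of a $T$-closed curve put $a_i=-L\cdot C_i$. Thus $L$ is $f$-antiample if and only if all these numbers are positive. An atom is \emph{marked} if one of its ends is a marked point.

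\begin{proposition}\label{P:flip}
The restriction $L|_{\X^+}$ descends to a class $L^+$ on $Y^+$ if and only if, in every $T$-closed curve, every link that is a path $E_1,\dots,E_l$ satisfies the following condition.
\begin{enumerate}
\item[$(*)$] We have $a_i=a_{i+1}$ for $1\le i<l$, except possibly for $i=2$ if $E_1$ is marked, and for $i=l-2$ if $E_l$ is marked.
\end{enumerate}
Suppose this holds and $L$ is $f$-antiample. Outside the exceptional case, $L^+$ is $f^+$-ample. In the exceptional case, it is $f^+$-ample if and only if $L\cdot(B_1-B_2+B_3)<0$.
\end{proposition}

\begin{proof}
We work in the chart at a $T$-closed curve. Impose $s_i=s_{i+1}=0$, and $n_q=0$ for the outer nodes of $E_i\cup E_{i+1}$. Let $p$ be a point of this locus with all other coordinates nonzero. It is fixed by $\rho_{E_i}\rho_{E_{i+1}}^{-1}$. If $p\in Z_\sigma$, the atoms of $\sigma$ in even position are among $E_i$ and $E_{i+1}$, so $\sigma$ has length one or three. Its outer ends are marked points or outer nodes of $E_i\cup E_{i+1}$. This forces $E_{i-1}$ or $E_{i+2}$ to be a marked atom. So outside the two exceptions in $(*)$ we have $p\in W^+$, and descent implies $a_i=a_{i+1}$.

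Conversely, assume $(*)$. If $E_1$ is marked and $l\ge2$, the coordinate of the node $E_1\cap E_2$ defines $Z_{E_1}$. It is therefore a unit on $W^+$, of weight $-\epsilon_1-\epsilon_2$. So adding the same number to $a_1$ and $a_2$ does not change $L$ on $[W^+/H]$. The same holds at the other end. By $(*)$, these operations make the $a_i$ equal to a constant $b$ along the path. We can take $b$ to be one of the original $a_i$, unless $l=3$ and both $E_1$ and $E_3$ are marked. In that case $b=a_1-a_2+a_3$. On a cyclic link all atoms have type $\{\irr\}$, so the $a_i$ are already equal.

Suppose all the constants $b$ are positive. By Lemma \ref{L:ss}, $W^+$ is the semistable locus of the modified character. So $L$ descends to an ample class on $W^+\git H$. In general, the modified character is a difference of two with positive constants, so $L$ still descends to $W^+\git H$. By (F5) it descends to $W^+\git G$. Ampleness also descends, because $W^+\git H\to W^+\git G$ is finite and surjective.

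For $f$-antiample $L$, this proves ampleness except over a curve made of three atoms with two marked ends. This curve exists precisely in the exceptional case. In its chart $L^+=b\,(-\lambda)^+$, where $b=-L\cdot(B_1-B_2+B_3)$ and $(-\lambda)^+$ is ample. On $W^+$ both node coordinates and $s_2$ are nonzero, so the stabilisers are finite. The locus $s_1=s_3=0$ lies over $v_0$, and gives a surface in the fibre of $f^+$. Hence $L^+$ is ample there if and only if $b>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The morphism $f^+$ is projective and birational, with normal source and target. So it is a contraction, and (iii) follows from Theorem \ref{B}.

The preimage of $Y^+\setminus Y^0$ in $\X^+$ is the tacnodal locus, which has codimension at least three. A prime divisor of $Y^+$ is generically Cartier, so its preimage contains a divisor. Hence $Y^+\setminus Y^0$ has codimension at least two, and $f^+$ is small. Line bundles on $\X^+$ and Weil divisors on $Y^+$ are thus determined by their restrictions over $Y^0$. So the birational transform of $L$ is $\Q$-Cartier exactly when $L|_{\X^+}$ descends, and it then equals $L^+$. The first assertion now follows from Proposition \ref{P:flip}.

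(i) By Mumford's formula, $K_{\X^-}+\psi=13\lambda-2(\delta-\psi)$. By \eqref{E:deg}, all $a_i$ equal $7$.

(ii) If $(g,n)=(3,0)$ or $(2,1)$, the map $\X^-\to M$ is ramified along the hyperelliptic divisor $9\lambda-\delta_{\irr}$ or the Weierstrass divisor $3\psi-\lambda$. All bridges have type $\{\irr\}$, and $K_M$ has $a_i=6$. So all conditions in (ii) hold.

In the other cases there is no divisor of pseudostable curves with automorphisms (see \cite[Ch.~XII, \S2]{ACG}), so $K_M=K_{\X^-}$. Then $a_i$ is $7$ plus the number of marked ends of $E_i$. These numbers are positive, and in the exceptional case $a_1-a_2+a_3=9$. So $f^+$ is the $K_M$-flip if and only if $K_{Y^+}$ is $\Q$-Cartier, if and only if $(*)$ holds.

Now $(*)$ fails exactly when some link starts with a marked atom and a second atom, and is not a path of two or three atoms marked at both ends. The ends of the first two atoms then have types $[0,\{j\}],[1,\{j\}],[2,\{j\}]\in T$. The rest of the curve is a nonempty subcurve of genus $g-2$ with $n$ special points, and is not a $T$-bridge. By ampleness and Lemma \ref{L:one}, this is impossible for $(g,n)=(2,2)$ or $(3,1)$ and in the exceptional case. In every other case in which $T$ contains such a triple, we obtain such a curve by taking the rest smooth.
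\end{proof}

\begin{remark}\label{R:32}
Let $(g,n)=(3,2)$. Both changes to the statement in \cite{CTV} are necessary.

First take $T=\{[i,\{1\}]:0\le i\le3\}$ and $L=\delta_{1,\{1\}}+\delta_{1,\{2\}}$. The degrees of $L$ on $B_1,B_2,B_3$ are $-1,-2,-1$, so $L$ is $f$-antiample. Both divisors are disjoint from $\X^+$, so $L$ descends to the trivial bundle on $Y^+$. But $f^+$ contracts a surface. Its general point is an elliptic curve joined by tacnodes to two lines, each with one marked point. So $f^+$ is not the $L$-flip.

Next take $T=\{[i,\{1\}]:0\le i\le2\}$. Two atoms followed by a smooth elliptic bridge form a $T$-closed curve on which $K_M$ has $(a_1,a_2)=(8,7)$. This violates $(*)$, so $Y^+$ is not $\Q$-Gorenstein.
\end{remark}

\end{document}
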